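\documentclass[12pt,a4paper,oneside]{book}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\oto}{\nrightarrow}
\newcommand{\uphi}{\phi_{\uparrow}}
\newcommand{\dphi}{\phi^{\downarrow}}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title{Isbell Adjunctions and Uniformly Lipschitzian Actions on Hyperconvex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Abstract}

Nonexpansive self-maps of bounded hyperconvex metric spaces have fixed points. This paper determines how far the Lipschitz constant can be raised without losing them, for two kinds of transformations:
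\begin{itemize}
\item[\rm (1)] groups of $L$-Lipschitz bijections;
\item[\rm (2)] single maps all of whose iterates are $L$-Lipschitz.
\end{itemize}

First, we prove that a group as in (1), acting on a hyperconvex space with a bounded orbit, has a fixed point whenever $L<2$. The best earlier bound was $L<\sqrt2$, due to Wi\'snicki and Wo\'sko. More generally, on a complete metric space with expansion constant $\lam$ the condition $\lam L<2$ suffices. The proof attaches to the action a distributor on the set of orbits, and constructs a presheaf that is fixed, layer by layer, by the Isbell adjunction of this distributor.

Second, the bound is shown to be optimal for every $\lam\in[1,2]$, even on bounded spaces. For maps as in (2), fixed points can fail on the unit ball of $\ell_\infty$ for every $L>1$. Thus Lifshitz's theorem has no counterpart for single maps of hyperconvex spaces, while for groups it holds with the exact constant $2$.

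Finally, we obtain a fixed point theorem for Banach spaces with Jung constant less than $2$, and a sharp vanishing theorem for bounded cocycles in $L^\infty$.

\medskip

{\bf Keywords:} Hyperconvex space, distributor, Isbell adjunction, uniformly Lipschitzian action, expansion constant, Jung constant.

\tableofcontents

\chapter{Introduction}

We use Isbell adjunctions to find the exact range of Lipschitz constants for which group actions on hyperconvex spaces have fixed points.

Hyperconvex spaces \cite{AP} are the injective objects in the category of metric spaces and nonexpansive maps. By the theorem of R.~Sine \cite{Sine} and P.~Soardi \cite{Soardi}, every nonexpansive self-map of a bounded hyperconvex space has a fixed point. A survey of the theory, including this theorem in the stated generality, is given in \cite{EK}.

\section{Uniformly Lipschitzian maps}

A self-map $T$ of a metric space is \emph{uniformly $L$-Lipschitzian} if every iterate $T^n$ is $L$-Lipschitz. A group action is uniformly $L$-Lipschitzian if every element of the group acts by an $L$-Lipschitz map.

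These maps were introduced by K.~Goebel and W.~A.~Kirk \cite{GK}. E.~A.~Lifshitz \cite{Lifshitz} proved that they have fixed points on bounded closed convex subsets of Hilbert space when $L<\sqrt2$, and the optimal constant there has recently been identified as $\pi/2$ \cite{Ma}. E.~Casini and E.~Maluta \cite{CM} obtained a theorem of this kind for Banach spaces with uniform normal structure. T.-C.~Lim and H.-K.~Xu \cite{LX} extended it to metric spaces under an additional compactness-type hypothesis.

Whether a counterpart of Lifshitz's theorem holds in every bounded hyperconvex space is recorded as an open question by A.~Wi\'snicki and J.~Wo\'sko \cite{WW}. For groups with bounded orbits, the following was known.
\begin{itemize}
\item[\rm (1)] A group of isometries of a hyperconvex space has a fixed point (U.~Lang \cite[Proposition 1.2]{Lang}). Wi\'snicki \cite{Wisnicki} extended this to spaces with uniform relative normal structure.
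\item[\rm (2)] A uniformly $L$-Lipschitzian group action on a hyperconvex space has a fixed point if $L<\sqrt2$ \cite{WW}. This is still the bound quoted in \cite{Cone}.
\end{itemize}
The constant $\sqrt2$ arises from replacing a point by a centre of its orbit. This halves a radius, but the Lipschitz condition has to be applied twice, so the diameter of the orbit is multiplied by $L^2/2$. We shall choose the centre so that the factor becomes $L/2$.

\section{Isbell adjunctions and injective hulls}

Following J.~R.~Isbell \cite{Isbell} and A.~Dress \cite{Dress}, the injective hull of a metric space $X$ consists of the real functions $\mu$ satisfying
$$\mu(y)=\sup_{x\in X}\,(d(x,y)-\mu(x)).$$
Equivariant constructions with these functions underlie Lang's theorem. S.~Willerton \cite{Willerton} interpreted them as fixed points of the Isbell adjunction of $X$, regarded as an enriched category in the sense of F.~W.~Lawvere \cite{Lawvere}.

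L.~Shen \cite{Shen} (see also \cite{SZ}) studies the Isbell adjunction $\uphi\dashv\dphi$ of an arbitrary distributor $\phi$, and compares different distributors by means of infomorphisms. We phrase our argument in this language. A group action determines a distributor on its set of orbits,
$$\phi(a,b)=\sup\{d(x,y)\mid x\in a,\ y\in b\}.$$
It is not a metric: its diagonal records the diameters of the orbits, and a fixed point of the action is a zero on the diagonal. The Lipschitz condition makes the quotient map an infomorphism up to the factor $L$.

The new ingredient is a class of presheaves, called \emph{layered}, for which the fixed point equation of the Isbell adjunction is imposed separately on each truncation. A large value of such a presheaf is always forced by values that are no larger. This allows us to control its value at a point that is chosen only after the presheaf has been constructed.

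\section{Fixed points of group actions}

Let $e(X)$ denote the expansion constant of $X$ (Definition \ref{expansion}). It equals $1$ for hyperconvex spaces and is at most $2$ for every complete metric space. Our results are as follows.
\begin{itemize}
\item[\rm (1)] A uniformly $L$-Lipschitzian group action with a bounded orbit on a complete metric space $X$ has a fixed point if $e(X)L<2$ (Theorem \ref{main}). For hyperconvex spaces the condition is $L<2$.
\item[\rm (2)] For each $\lam\in[1,2]$ there is a bounded complete space with $e(X)=\lam$ that carries a fixed point free uniformly $(2/\lam)$-Lipschitzian group action. For $\lam=1$ the space is hyperconvex (Theorem \ref{sharp}).
\item[\rm (3)] For each $L>1$ the unit ball of $\ell_\infty$ has a fixed point free uniformly $L$-Lipschitzian self-map (Theorem \ref{single}).
\end{itemize}
Together they answer the question recorded in \cite{WW}, both for single maps and for groups.

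\section{Applications in Banach space theory}

Chapter \ref{Applications} contains two consequences. In a Banach space with Jung constant less than $2$, every group of isometries with a bounded orbit has a fixed point. For a representation on a real space $L^\infty$ with uniform bound less than $2$, every bounded cocycle is a coboundary. In both statements the strict inequality is needed.

\chapter{Preliminaries}

This chapter fixes the terminology for balls in metric spaces and for distributors over Lawvere's quantale. Metric spaces are nonempty, balls are closed, $L\geq1$, and $\bbN$ contains $0$.

\section{Hyperconvex spaces and expansion constants}

\begin{defn}\label{expansion}
Let $(X,d)$ be a metric space.
\begin{itemize}
\item[\rm (1)] A nonempty family $(x_i,r_i)_{i\in I}$ in $X\times(0,\infty)$ is \emph{compatible} if $d(x_i,x_j)\leq r_i+r_j$ for all $i,j\in I$.
\item[\rm (2)] A number $\lam\geq1$ is an \emph{expansion factor} of $X$ if for every compatible family there is $y\in X$ with $d(y,x_i)\leq\lam r_i$ for all $i\in I$. The infimum $e(X)$ of the expansion factors is the \emph{expansion constant} of $X$.
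\item[\rm (3)] $X$ is \emph{hyperconvex} if $1$ is an expansion factor of $X$.
\end{itemize}
\end{defn}

Expansion constants go back to B.~Gr\"unbaum \cite{Grunbaum}. Condition (2) is weaker than the $\lam$-hyperconvexity of \cite{KKNO}, which also restricts the position of $y$. Hyperconvex spaces are complete \cite{AP}.

\begin{exmp}\label{expansion_examples}
\begin{itemize}
\item[\rm (1)] \cite{EK} The real spaces $\ell_\infty$ and $L^\infty$ (over a $\sigma$-finite measure) are hyperconvex, and so are their balls.
\item[\rm (2)] If $(X,d)$ is hyperconvex and $d'$ is a metric with $d\leq d'\leq\lam d$, then $\lam$ is an expansion factor of $(X,d')$. Indeed, a family compatible for $d'$ is compatible for $d$.
\item[\rm (3)] Every complete metric space has $e(X)\leq2$. Given a compatible family, put $m=\inf_i r_i$. If $m=0$, then centres whose radii tend to $0$ form a Cauchy sequence, and its limit $y$ satisfies $d(y,x_i)\leq r_i$ for all $i$. If $m>0$ and $r_o\leq(1+\varepsilon)m$, then $d(x_o,x_i)\leq(2+\varepsilon)r_i$ for all $i$.
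\end{itemize}
\end{exmp}

\section{Isbell adjunctions and infomorphisms}

We need the constructions of \cite[Sections 3.7 and 5.1]{Shen} only for discrete categories over the quantale $([0,\infty]^{\rm op},+)$. All inequalities below refer to the usual order of $[0,\infty]$. The implication of this quantale is the truncated difference
$$r\ominus s=\inf\{t\geq0\mid r\leq s+t\};$$
in particular, $r\ominus\infty=0$.

A \emph{presheaf} on a set $A$ is a function $\mu:A\to[0,\infty]$, and a \emph{distributor} $\phi:A\oto B$ is a function $A\times B\to[0,\infty]$. The \emph{Isbell adjunction} of $\phi$ consists of the operators
$$\uphi(\mu)(b)=\sup_{a\in A}\,(\phi(a,b)\ominus\mu(a)),\qquad
\dphi(\nu)(a)=\sup_{b\in B}\,(\phi(a,b)\ominus\nu(b)).$$
They are characterized by
\begin{equation}\label{adjunction}
\uphi(\mu)\leq\nu\iff\forall a,b:\ \phi(a,b)\leq\mu(a)+\nu(b)\iff\dphi(\nu)\leq\mu.
\end{equation}
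When $A=B$ and $\phi$ is symmetric, the two operators coincide.

\begin{defn}
Let $\phi:A\oto A$ be symmetric. A presheaf $\mu$ on $A$ is \emph{admissible} if $\uphi(\mu)\leq\mu$, and \emph{tight} if $\uphi(\mu)=\mu$.
\end{defn}

By (\ref{adjunction}), $\mu$ is admissible if and only if $\phi(a,b)\leq\mu(a)+\mu(b)$ for all $a,b\in A$. The case $a=b$ is included.

\begin{defn}
Let $\phi:A\oto B$ and $\psi:A'\oto B'$ be distributors. An \emph{$L$-infomorphism} $(F,H):\phi\to\psi$ is a pair of maps $F:A\to A'$ and $H:B'\to B$ such that
$$\phi(a,Hb')\leq\psi(Fa,b')\leq L\,\phi(a,Hb')$$
for all $a\in A$ and $b'\in B'$.
\end{defn}

For $L=1$ these are the infomorphisms of \cite{Shen}.

\chapter{Layered presheaves}

Throughout this chapter, $\phi:A\oto A$ is a symmetric distributor with finite values that satisfies
\begin{equation}\label{triangle}
\phi(a,c)\leq\phi(a,b)+\phi(b,c)
\end{equation}
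for all $a,b,c\in A$. Its diagonal need not vanish. We construct layered presheaves and show that they detect elements with a small diagonal value.

\section{Existence of layered presheaves}

Suppose that $\mu$ is finite and tight, $\ka\geq1$, and $\phi(-,b)\leq\ka\mu$. Then
$$\mu(b)=\uphi(\mu)(b)\leq(\ka-1)\sup\mu.$$
This bounds $\mu(b)$ by the largest value of $\mu$, whereas we need a bound by its smallest value. The following definition is designed for that purpose.

Fix real numbers $0<r_0<r_1<\cdots$ tending to $\infty$. For a presheaf $\mu$, its \emph{$n$-th truncation} is
$$\mu_n(a)=\begin{cases}\mu(a),&\mu(a)\leq r_n;\\ \infty,&\text{otherwise}.\end{cases}$$

\begin{defn}\label{layered}
A presheaf $\mu:A\to\{r_n\mid n\in\bbN\}$ is \emph{layered} if, for all $n\in\bbN$ and $a\in A$,
$$\mu(a)\leq r_n\iff\phi(a,a)\leq2r_n\ \text{ and }\ \uphi(\mu_n)(a)\leq r_n.$$
\end{defn}

\begin{lem}\label{layered_admissible}
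Every layered presheaf is admissible.
\end{lem}

\begin{proof}
Let $a,b\in A$. By symmetry we may assume that $\mu(a)\leq\mu(b)=r_n$. Then $\mu_n(a)=\mu(a)$, so
$$\phi(a,b)\ominus\mu(a)\leq\uphi(\mu_n)(b)\leq r_n=\mu(b).$$
Hence $\phi(a,b)\leq\mu(a)+\mu(b)$.
\end{proof}

\begin{prop}\label{layered_exists}
Let $a_0\in A$ satisfy $\phi(a_0,a_0)\leq2r_0$. Then there is a layered presheaf $\mu$ with $\mu(a_0)=r_0$.
\end{prop}

\begin{proof}
{\bf Step 1.} We construct admissible presheaves $\nu_n:A\to\{r_0,\dots,r_n,\infty\}$ by induction, starting from the constant presheaf $\nu_{-1}=\infty$.

Call a set $S\subseteq\{a\mid\nu_{n-1}(a)=\infty\}$ \emph{allowed} if the presheaf equal to $r_n$ on $S$ and to $\nu_{n-1}$ elsewhere is admissible. The empty set is allowed, and so is $\{a_0\}$ when $n=0$. Admissibility is a condition on pairs of elements, so the union of a chain of allowed sets is allowed. By Zorn's lemma there is a maximal allowed set $S_n$, and we may require that $a_0\in S_0$. Let $\nu_n$ be equal to $r_n$ on $S_n$ and to $\nu_{n-1}$ elsewhere.

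{\bf Step 2.} For all $n\in\bbN$ and $a\in A$,
\begin{equation}\label{level}
\nu_n(a)<\infty\iff\phi(a,a)\leq2r_n\ \text{ and }\ \uphi(\nu_n)(a)\leq r_n.
\end{equation}
If $\nu_n(a)<\infty$, then $\nu_n(a)\leq r_n$, and both inequalities follow from the admissibility of $\nu_n$.

Conversely, suppose that both inequalities hold and $\nu_n(a)=\infty$. The second one says that $\phi(b,a)\leq\nu_n(b)+r_n$ for all $b\in A$. Together with the first one, this shows that $S_n\cup\{a\}$ is allowed, contrary to maximality.

{\bf Step 3.} Each $a\in A$ satisfies $\nu_n(a)<\infty$ for some $n$. Choose $n$ with $r_n\geq\phi(a_0,a)+r_0$. For all $b\in A$,
\begin{align*}
\phi(b,a)&\leq\phi(b,a_0)+\phi(a_0,a)&&\text{(Formula (\ref{triangle}))}\\
&\leq\nu_n(b)+r_0+\phi(a_0,a)&&(\nu_n\text{ is admissible and }\nu_n(a_0)=r_0)\\
&\leq\nu_n(b)+r_n.
\end{align*}
Thus $\uphi(\nu_n)(a)\leq r_n$. Moreover $\phi(a,a)\leq2\phi(a_0,a)\leq2r_n$, so (\ref{level}) applies.

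Consequently the sets $S_n$ partition $A$. Let $\mu$ be equal to $r_n$ on $S_n$ for each $n$. Then $\mu_n=\nu_n$, and (\ref{level}) says that $\mu$ is layered.
\end{proof}

\section{Descent to the lowest layer}

We now let the values $r_n$ form a geometric progression.

\begin{thm}\label{descent}
Let $1\leq\ka<2$, $r>0$ and $r_n=(2/\ka)^n r$. Let $\mu$ be a layered presheaf. If $b\in A$ satisfies
\begin{equation}\label{dominated}
\phi(a,b)\leq\ka\,\mu(a)\quad\text{for all }a\in A,
\end{equation}
then $\mu(b)=r$ and $\phi(b,b)\leq\ka r$.
\end{thm}

\begin{proof}
Suppose that $\mu(b)=r_{n+1}$ for some $n\in\bbN$. Taking $a=b$ in (\ref{dominated}) gives
$$\phi(b,b)\leq\ka r_{n+1}=2r_n.$$
Furthermore,
\begin{align*}
\uphi(\mu_n)(b)&=\sup_{\mu(a)\leq r_n}(\phi(a,b)\ominus\mu(a))&&(\text{Definition of }\mu_n)\\
&\leq\sup_{\mu(a)\leq r_n}(\ka-1)\mu(a)&&\text{(Formula (\ref{dominated}))}\\
&\leq r_n.&&(\ka<2)
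\end{align*}
Definition \ref{layered} now yields $\mu(b)\leq r_n$, a contradiction. Hence $\mu(b)=r_0=r$, and (\ref{dominated}) with $a=b$ gives $\phi(b,b)\leq\ka r$.
\end{proof}

\chapter{Fixed points of group actions}

In this chapter we associate a distributor with a group action and apply Theorem \ref{descent} to it.

\section{The orbit distributor}

Let a group $G$ act on a metric space $(X,d)$ by $L$-Lipschitz maps, and suppose that one orbit is bounded. Then all orbits are bounded, since $d(gx,gy)\leq Ld(x,y)$ for every $g\in G$.

Let $A$ be the set of orbits and $q:X\to A$ the quotient map. Define distributors $\rho:X\oto A$ and $\phi:A\oto A$ by
$$\rho(y,a)=\sup_{x\in a}d(y,x),\qquad\phi(b,a)=\sup_{y\in b}\rho(y,a).$$
We call $\phi$ the \emph{orbit distributor}. It is finite and symmetric, it inherits (\ref{triangle}) from $d$, and $\phi(a,a)=\diam a$.

\begin{prop}\label{quotient}
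$(q,1_A):\rho\to\phi$ is an $L$-infomorphism. Explicitly,
$$\rho(y,a)\leq\phi(qy,a)\leq L\,\rho(y,a)$$
for all $y\in X$ and $a\in A$.
\end{prop}

\begin{proof}
The first inequality holds because $y\in qy$. For the second, let $g\in G$ and $x\in a$. Since $g^{-1}x\in a$,
$$d(gy,x)=d(gy,g(g^{-1}x))\leq L\,d(y,g^{-1}x)\leq L\,\rho(y,a).$$
Taking the supremum over $g$ and $x$ completes the proof.
\end{proof}

\section{The fixed point theorem}

\begin{thm}\label{main}
Let $X$ be a complete metric space with expansion factor $\lam$. Let a group $G$ act on $X$ by $L$-Lipschitz maps, with a bounded orbit. If $\lam L<2$, then for every $x\in X$ there is a fixed point $z$ of $G$ such that
$$d(x,z)\leq\frac{\lam}{2-\lam L}\,\diam Gx.$$
In particular, $G$ has a fixed point whenever $e(X)L<2$.
\end{thm}

\begin{proof}
Put $\ka=\lam L$ and $\delta(x)=\diam Gx=\phi(qx,qx)$.

{\bf Step 1.} For every $x\in X$ there is $y\in X$ with
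\begin{equation}\label{step}
d(x,y)\leq\frac{\lam}{2}\,\delta(x)\quad\text{and}\quad\delta(y)\leq\frac{\ka}{2}\,\delta(x).
\end{equation}
If $\delta(x)=0$, take $y=x$. Otherwise put $r=\delta(x)/2$ and $r_n=(2/\ka)^nr$. By Proposition \ref{layered_exists}, the orbit distributor has a layered presheaf $\mu$ with $\mu(qx)=r$. By Lemma \ref{layered_admissible},
$$d(w,w')\leq\phi(qw,qw')\leq\mu(qw)+\mu(qw')$$
for all $w,w'\in X$. So the family $(w,\mu(qw))_{w\in X}$ is compatible, and there is $y\in X$ with
\begin{equation}\label{centre}
d(y,w)\leq\lam\,\mu(qw)\quad\text{for all }w\in X.
\end{equation}
The case $w=x$ is the first inequality in (\ref{step}). Moreover, for every $a\in A$,
\begin{align*}
\phi(a,qy)&\leq L\,\rho(y,a)&&\text{(Proposition \ref{quotient})}\\
&\leq\ka\,\mu(a).&&\text{(Formula (\ref{centre}))}
\end{align*}
Theorem \ref{descent} with $b=qy$ gives $\delta(y)\leq\ka r$, which is the second inequality.

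{\bf Step 2.} Applying Step 1 repeatedly, we obtain a sequence $(x_k)$ with $x_0=x$ and
$$\delta(x_k)\leq\Big(\frac\ka2\Big)^k\delta(x),\qquad d(x_k,x_{k+1})\leq\frac\lam2\Big(\frac\ka2\Big)^k\delta(x).$$
Since $\ka<2$ and $X$ is complete, it converges to a point $z$ with
$$d(x,z)\leq\frac{\lam}{2-\ka}\,\delta(x).$$

{\bf Step 3.} The point $z$ is fixed. Indeed, for all $g\in G$ and $k\in\bbN$, Proposition \ref{quotient} gives
$$d(gz,x_k)\leq\phi(qz,qx_k)\leq L\,\rho(z,qx_k)\leq L\,(d(z,x_k)+\delta(x_k)).$$
The right-hand side tends to $0$, so $gz=z$.
\end{proof}

\begin{cor}\label{hyperconvex}
Let $X$ be hyperconvex and $L<2$. Every uniformly $L$-Lipschitzian group action on $X$ with a bounded orbit has a fixed point. For each $x\in X$, one can be found within distance $(\diam Gx)/(2-L)$ of $x$.
\end{cor}

In particular, a bijection $T$ of a bounded hyperconvex space has a fixed point if the maps $T^n$, $n\in\bbZ$, share a Lipschitz constant less than $2$.

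\begin{rem}
Once the orbits are known to be bounded, the Lipschitz condition enters only through Proposition \ref{quotient}. Theorem \ref{main} therefore remains true for actions with bounded orbits that satisfy
$$d(gy,gx)\leq L\sup_{h\in G}d(y,hx)$$
for all $g\in G$ and $x,y\in X$. Orbital conditions of this kind, which do not require continuity, are studied in \cite{EJS}.
\end{rem}

\chapter{Optimality of the constants}

This chapter shows that neither the bound $\lam L<2$ nor the invertibility of the transformations can be dispensed with.

\section{Homeomorphisms of the circle}\label{circle}

Let $\Gamma$ be the group of increasing bijections $g:\bbQ\to\bbQ$ with $g(t+1)=g(t)+1$. Let $M$ be the set of functions $f:\bbQ\to\bbR$ such that
$$f(0)=0,\qquad f(t+1)=f(t)+1,\qquad\sup_t|f(t)-t|<\infty.$$
Let $K\subseteq M$ consist of the nondecreasing functions. For $f,f'\in M$ put
\begin{align*}
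d(f,f')&=\sup_t|f(t)-f'(t)|,\\
D(f,f')&=\sup_{s,t}|(f-f')(t)-(f-f')(s)|.
\end{align*}
Since $f-f'$ vanishes at $0$,
\begin{equation}\label{dD}
d\leq D\leq2d.
\end{equation}
Restricting $f-{\rm id}$ to $\bbQ\cap(0,1)$ identifies $(M,d)$ with $\ell_\infty$.

The formula
$$(g\cdot f)(t)=f(g^{-1}t)-f(g^{-1}0)$$
defines an affine action of $\Gamma$ on $M$, because $g^{-1}-{\rm id}$ is periodic and bounded. This action preserves $K$ and the metric $D$.

The elements of $K$ may be viewed as distribution functions on the circle, and $d$ and $D$ as the Kolmogorov and Kuiper distances. The next lemma is a form of the classical fact that no probability measure on the circle is invariant under all orientation-preserving homeomorphisms.

\begin{lem}\label{no_fixed}
The action of $\Gamma$ on $M$ has no fixed point.
\end{lem}

\begin{proof}
Let $f$ be fixed. Invariance under rational translations gives $f(t+s)=f(t)+f(s)$ for all $s,t\in\bbQ$. As $f(1)=1$, it follows that $f={\rm id}$.

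Let $g\in\Gamma$ be the map that satisfies $g(0)=0$ and $g(1/3)=1/2$, and is affine on $[0,1/3]$ and on $[1/3,1]$. Then $(g\cdot{\rm id})(1/2)=1/3$, so ${\rm id}$ is not fixed.
\end{proof}

\begin{lem}\label{K_hyperconvex}
$(K,d)$ is bounded and hyperconvex.
\end{lem}

\begin{proof}
Each $f\in K$ maps $\bbQ\cap[0,1]$ into $[0,1]$, so $\diam K\leq1$. Given a compatible family $(f_i,r_i)$ in $K$, put
$$l=\sup_i(f_i-r_i),\qquad u=\inf_i(f_i+r_i).$$
Compatibility gives $l\leq u$, so both functions are finite. They are nondecreasing and commute with the translation by $1$. Moreover $u(0)=\inf_ir_i=-l(0)$. Hence $f=(l+u)/2$ belongs to $K$, and
$$f_i-r_i\leq l\leq f\leq u\leq f_i+r_i$$
for every $i$.
\end{proof}

\begin{thm}\label{sharp}
For $\lam\in[1,2]$, let $d_\lam=\max\{d,\lam D/2\}$.
\begin{itemize}
\item[\rm (1)] $\Gamma$ acts on $(K,d_\lam)$ by $(2/\lam)$-Lipschitz maps without a fixed point.
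\item[\rm (2)] $(K,d_\lam)$ is bounded and complete, with expansion constant $\lam$.
\end{itemize}
In particular, the bounded hyperconvex space $(K,d)=(K,d_1)$ carries a fixed point free uniformly $2$-Lipschitzian group action.
\end{thm}

\begin{proof}
By (\ref{dD}),
$$d\leq d_\lam\leq\lam d\quad\text{and}\quad\frac\lam2D\leq d_\lam\leq D.$$

(1) For $g\in\Gamma$ and $f,f'\in K$,
$$d_\lam(g\cdot f,g\cdot f')\leq D(g\cdot f,g\cdot f')=D(f,f')\leq\frac2\lam\,d_\lam(f,f').$$
There is no fixed point by Lemma \ref{no_fixed}.

(2) By Lemma \ref{K_hyperconvex} and Example \ref{expansion_examples}(2), the space is bounded and complete, and $\lam$ is an expansion factor. A smaller expansion factor would contradict (1) and Theorem \ref{main}.
\end{proof}

\section{Non-invertible maps}

S.~Prus observed that a shift whose new coordinate depends on the behaviour of a sequence at infinity can have bounded orbits and no fixed point (see \cite{EK}). We use his device to turn a Lipschitz map into a uniformly Lipschitzian one with the same constant.

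\begin{thm}\label{single}
For every $L>1$, the unit ball of $\ell_\infty$ has a uniformly $L$-Lipschitzian self-map without a fixed point.
\end{thm}

\begin{proof}
Let $B=[0,1]^{\bbN}$ and $X=B^{\bbN}$, both with the supremum metric. Up to scaling, $X$ is isometric to the unit ball of $\ell_\infty$.

{\bf Step 1.} Define an $L$-Lipschitz map $F:B\to B$ by
$$(Fu)_0=1-\limsup_nu_n,\qquad(Fu)_{n+1}=\min\{1,Lu_n\}.$$
Suppose that $Fu=u$. If $u_0>0$, then $u_n=1$ for large $n$, whence $u_0=0$. If $u_0=0$, then $u=0$, whence $u_0=1$. So $F$ has no fixed point.

{\bf Step 2.} For $x=(x^0,x^1,\dots)\in X$, let $\Lambda x\in B$ be the coordinatewise upper limit of the sequence $(x^m)$. The map $\Lambda$ is nonexpansive. Put
$$Tx=(F\Lambda x,x^0,x^1,\dots).$$
Since $\Lambda Tx=\Lambda x$, we have
$$T^kx=(\underbrace{F\Lambda x,\dots,F\Lambda x}_{k},x^0,x^1,\dots).$$
Thus every $T^k$ is $L$-Lipschitz. If $Tx=x$, then all the $x^m$ are equal to $u=F\Lambda x$. It follows that $\Lambda x=u$ and $Fu=u$, contrary to Step 1.
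\end{proof}

Combining Corollary \ref{hyperconvex}, Theorems \ref{sharp} and \ref{single}, and the Sine--Soardi theorem, we obtain both thresholds.

\begin{cor}
Let $L\geq1$.
\begin{itemize}
\item[\rm (1)] All uniformly $L$-Lipschitzian group actions on bounded hyperconvex spaces have fixed points if and only if $L<2$.
\item[\rm (2)] All uniformly $L$-Lipschitzian self-maps of bounded hyperconvex spaces have fixed points if and only if $L=1$.
\end{itemize}
\end{cor}

\begin{rem}
For $L<\sqrt2$ it is also proved in \cite{WW} that the fixed point set of the group is a H\"older retract. We do not know whether this persists for all $L<2$. Nor do we know whether $2$ remains optimal when only cyclic groups are considered.
\end{rem}

\chapter{Applications in Banach space theory}\label{Applications}

For convex sets, the hypothesis of Theorem \ref{main} can be tested on balls of equal radius. We prove this first, and then specialize the theorem to affine actions.

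\section{Jung constants}

Let $C$ be a closed convex subset of a Banach space, with more than one point. Its \emph{Jung constant} $J(C)$ is the infimum of the numbers $J$ such that every nonempty bounded set $S\subseteq C$ lies in a ball of radius $(J/2)\diam S$ centred in $C$. Clearly $1\leq J(C)\leq e(C)$. These two constants were first compared, in finite dimensions, in \cite{Grunbaum}.

\begin{prop}\label{Jung}
$J(C)<2$ if and only if $e(C)<2$.
\end{prop}

\begin{proof}
For the non-trivial direction, choose $J>J(C)$ and $s>1$ with $Js<2$. Put $t=(s-1)/4\in(0,1)$ and
$$\lam_0=\max\Big\{2(1-t)+tJs,\ 1+\frac{1+2t}{s}\Big\}.$$
Then $1<\lam_0<2$. We show that $(1+\varepsilon)\lam_0$ is an expansion factor for every $\varepsilon>0$.

Let $(x_i,r_i)$ be a compatible family. By the argument in Example \ref{expansion_examples}(3), we may assume that $m=\inf_ir_i>0$. Choose an index $o$ with $r_o\leq(1+\varepsilon)m$, and replace each $r_i$ by $\max\{r_i,r_o\}$. This preserves compatibility and multiplies each radius by at most $1+\varepsilon$. After rescaling, $r_i\geq r_o=1$ for all $i$.

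The set $S=\{x_i\mid r_i\leq s\}$ contains $x_o$ and has diameter at most $2s$. So there is $c\in C$ within distance $Js$ of every point of $S$. Let $y=(1-t)x_o+tc$. If $r_i\leq s$, then
$$\|y-x_i\|\leq(1-t)(1+r_i)+tJs\leq\lam_0r_i.$$
If $r_i>s$, then
$$\|y-x_i\|\leq\|x_o-x_i\|+t\|c-x_o\|\leq r_i+1+2t\leq\lam_0r_i.$$
This proves the claim.
\end{proof}

\begin{thm}
If $J(C)<2$, then there is $L>1$ such that every uniformly $L$-Lipschitzian group action on $C$ with a bounded orbit has a fixed point. In particular, this holds for groups of isometries.
\end{thm}

\begin{proof}
By Proposition \ref{Jung} we can choose $L>1$ with $e(C)L<2$. Now apply Theorem \ref{main}.
\end{proof}

Uniform relative normal structure, the hypothesis of \cite{Wisnicki}, asks that a bounded set have a centre of uniformly small radius, and also that this centre be close to all other such centres. For convex sets, the theorem shows that the first requirement is enough. Some hypothesis is needed, since $\Gamma$ acts isometrically on $(M,D)$ with bounded orbits and no fixed point.

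\section{Bounded cocycles}

Let $\pi$ be a representation of a group $G$ on a Banach space $V$. A \emph{cocycle} is a map $b:G\to V$ with $b(gh)=b(g)+\pi(g)b(h)$. It is a \emph{coboundary} if there is $v\in V$ with $b(g)=v-\pi(g)v$ for all $g\in G$.

\begin{thm}
\begin{itemize}
\item[\rm (1)] If $e(V)\sup_g\|\pi(g)\|<2$, then every bounded cocycle is a coboundary. In particular, this holds when $V$ is a real space $\ell_\infty$ or $L^\infty$ and $\sup_g\|\pi(g)\|<2$.
\item[\rm (2)] There is a representation on $\ell_\infty$ with $\sup_g\|\pi(g)\|=2$ that has a bounded cocycle which is not a coboundary.
\end{itemize}
\end{thm}

\begin{proof}
(1) The affine action $g\cdot v=\pi(g)v+b(g)$ has the bounded orbit $G\cdot0=b(G)$. By Theorem \ref{main} it has a fixed point $v$, and then $b(g)=v-\pi(g)v$.

(2) Identify $(M,d)$ with $\ell_\infty$ as in Section \ref{circle}, so that ${\rm id}$ becomes the origin. Write the action of $\Gamma$ as $g\cdot v=\pi(g)v+b(g)$. By (\ref{dD}) and the invariance of $D$, we have $\|\pi(g)\|\leq2$. The cocycle $b$ is bounded because the orbit of ${\rm id}$ lies in $K$, and it is not a coboundary by Lemma \ref{no_fixed}. Finally, $\sup_g\|\pi(g)\|=2$ by (1).
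\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} N.~Aronszajn and P.~Panitchpakdi. Extension of uniformly continuous transformations and hyperconvex metric spaces. \emph{Pacific J. Math.} 6 (1956), 405--439.

\bibitem{CM} E.~Casini and E.~Maluta. Fixed points of uniformly Lipschitzian mappings in spaces with uniformly normal structure. \emph{Nonlinear Anal.} 9 (1985), 103--108.

\bibitem{Dress} A.~Dress. Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups. \emph{Adv. Math.} 53 (1984), 321--402.

\bibitem{EJS} R.~Esp\'inola, M.~Jap\'on and D.~Souza. Orbital Lipschitzian mappings and semigroup actions on metric spaces. arXiv:2306.14303.

\bibitem{EK} R.~Esp\'inola and M.~A.~Khamsi. Introduction to hyperconvex spaces. In \emph{Handbook of Metric Fixed Point Theory}, Kluwer, 2001, 391--435.

\bibitem{GK} K.~Goebel and W.~A.~Kirk. A fixed point theorem for transformations whose iterates have uniform Lipschitz constant. \emph{Studia Math.} 47 (1973), 135--140.

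\bibitem{Grunbaum} B.~Gr\"unbaum. On some covering and intersection properties in Minkowski spaces. \emph{Pacific J. Math.} 9 (1959), 487--494.

\bibitem{Isbell} J.~R.~Isbell. Six theorems about injective metric spaces. \emph{Comment. Math. Helv.} 39 (1964), 65--76.

\bibitem{KKNO} M.~A.~Khamsi, H.~Knaust, N.~T.~Nguyen and M.~D.~O'Neill. $\Lambda$-hyperconvexity in metric spaces. \emph{Nonlinear Anal.} 43 (2001), 21--31.

\bibitem{Lang} U.~Lang. Injective hulls of certain discrete metric spaces and groups. \emph{J. Topol. Anal.} 5 (2013), 297--331.

\bibitem{Lawvere} F.~W.~Lawvere. Metric spaces, generalized logic, and closed categories. \emph{Rend. Sem. Mat. Fis. Milano} 43 (1973), 135--166.

\bibitem{Lifshitz} E.~A.~Lifshitz. A fixed point theorem for operators in strongly convex spaces (Russian). \emph{Voronezh. Gos. Univ. Trudy Mat. Fak.} 16 (1975), 23--28.

\bibitem{LX} T.-C.~Lim and H.-K.~Xu. Uniformly Lipschitzian mappings in metric spaces with uniform normal structure. \emph{Nonlinear Anal.} 25 (1995), 1231--1235.

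\bibitem{Ma} Y.~Ma. The sharp fixed-point threshold for uniformly Lipschitzian maps on Hilbert and CAT(0) spaces. arXiv:2612.05799.

\bibitem{Shen} L.~Shen. \emph{Adjunctions in Quantaloid-enriched Categories}. PhD thesis, Sichuan University, 2014.

\bibitem{SZ} L.~Shen and D.~Zhang. Categories enriched over a quantaloid: Isbell adjunctions and Kan adjunctions. \emph{Theory Appl. Categ.} 28 (2013), 577--615.

\bibitem{Sine} R.~Sine. On nonlinear contraction semigroups in sup norm spaces. \emph{Nonlinear Anal.} 3 (1979), 885--890.

\bibitem{Soardi} P.~Soardi. Existence of fixed points of nonexpansive mappings in certain Banach lattices. \emph{Proc. Amer. Math. Soc.} 73 (1979), 25--29.

\bibitem{Cone} Uniformly Lipschitzian mappings on CAT($\kappa$) spaces via the Euclidean cone. Preprint, arXiv:2612.17037.

\bibitem{Willerton} S.~Willerton. Tight spans, Isbell completions and semi-tropical modules. \emph{Theory Appl. Categ.} 28 (2013), 696--732.

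\bibitem{Wisnicki} A.~Wi\'snicki. A fixed point theorem in $B(H,\ell_\infty)$. arXiv:2112.15037.

\bibitem{WW} A.~Wi\'snicki and J.~Wo\'sko. Uniformly Lipschitzian group actions on hyperconvex spaces. \emph{Proc. Amer. Math. Soc.} 144 (2016), 3813--3824. arXiv:1504.00626.

\end{thebibliography}

\end{document}
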